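\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Percolation of finite clusters\\ in five or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delete the infinite cluster of Bernoulli bond percolation from $\ZZ^d$, and let $p_{fin}$ be the value of the parameter at which the remaining graph stops percolating. Is $p_{fin}$ strictly larger than $p_c$? Bock-Damron-Newman-Sidoravicius proved that it is for $d\geq 10$, and Jiang-Lang extended this to $d\geq 9$. We prove it for all $d\geq 5$. We also show that $p_{fin}=1-(2d)^{-1/(2d)}+O(d^{-2}\log d)$ as $d\to\infty$. In particular $p_{fin}\sim(\log d)/(2d)$, which answers a question of the first group of authors. The main tool is a percolation criterion that involves only the Green function of simple random walk. It needs no orientation of the paths, and all the numerical bounds in the proofs can be checked by hand.
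\end{abstract}

\section{Introduction}

Let each nearest-neighbor edge of $\ZZ^d$ be open with probability $p$ and closed with probability $q=1-p$, independently, and write $\PP_p$ for the law of this configuration. The cluster $C(x)$ of a vertex $x$ is the set of vertices joined to $x$ by open paths. We put $\theta_d(p)=\PP_p(\#C(0)=\infty)$ and
\[
p_c=p_c(d)=\inf\{p:\theta_d(p)>0\},
\]
and we write $p_c^{site}(d)$ for the corresponding threshold of site percolation. See \cite{Grimmett} for background.

Let $X$ be the set of vertices whose clusters are finite, viewed as an induced subgraph of $\ZZ^d$. It shrinks as $p$ grows, and Grimmett-Holroyd-Kozma \cite{GHK} introduced its threshold
\[
p_{fin}=p_{fin}(d)=\sup\{p:\PP_p(X\text{ has an infinite connected component})>0\}.
\]
One always has $p_{fin}\geq p_c$, with equality for $d=2$. For $d\geq3$ one expects
\begin{equation}\label{eq:strict}
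p_c(d)<p_{fin}(d),
\end{equation}
because just above $p_c$ the infinite cluster should be too thin to break its complement into finite pieces. It is now known that $\theta_d(p_c)=0$ in every dimension $d\geq2$ (see \cite{KNi,BR}). However, a set of small density can still disconnect the lattice, and we will make no use of that result.

In \cite{GHK}, inequality \eqref{eq:strict} was deduced for $d\geq19$ from the one-arm estimate of Kozma-Nachmias \cite{KNa}. By the work of Fitzner-van der Hofstad \cite{FH}, the same argument applies for $d\geq11$. Bock-Damron-Newman-Sidoravicius \cite{BDNS} reached $d\geq10$ by studying the threshold $p_{shield}\leq p_{fin}$ for percolation of the vertices that touch no open edge. The best result we know of is due to Jiang-Lang \cite{JL}. They showed that $X$ dominates site percolation with parameter $q^{2d}$, and that for $d\geq9$ this site percolation is supercritical for some $p>p_c$. They also report preliminary computations suggesting that a refinement of their method may reach $d\geq6$.

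A second problem is the size of $p_{fin}$ in high dimensions. It was proved in \cite{BDNS} that $p_{shield}(d)\sim(\log d)/(2d)$, which bounds $p_{fin}$ from below. (Mihailescu-Peled \cite{MP} obtain a lower bound of the same order through the Ising model.) Remark~1.4 of \cite{BDNS} asks for asymptotic upper bounds on $p_{fin}$, and whether $(\log d)/(2d)$ is its true order.

We prove \eqref{eq:strict} for all $d\geq5$, and we answer the second question with a sharp estimate.

Both \cite{BDNS} and \cite{JL} rely on the second moment method of Cox-Durrett \cite{CD}, who credit it to Kesten. The paths they count are oriented in all coordinates, or in all but one. This wastes about half of the available steps, and in high dimensions it overestimates $p_c$ by a factor of about two. Instead of counting paths, we examine one vertex at a time and keep a mass distribution on the boundary of the examined set. The masses are updated so that the amount which simple random walk would carry to infinity is a martingale. This is modeled on the exploration martingales used for the Gaussian free field on metric graphs by Lupu-Werner \cite{LW} and Ding-Wirth \cite{DW}. The new point is that, for independent variables, the variance of the martingale is paid for by a decrease in the $\ell^2$ norm of the potential of the masses. That norm is finite exactly when $d\geq5$.

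\subsection{Main results}

Our first result bounds $p_{fin}$ from above.

\begin{theorem}\label{thm:upper}
For all sufficiently large $d$,
\[
2d\,(1-p_{fin}(d))^{2d}\geq 1-\frac{21\log d}{d}.
\]
\end{theorem}

The bounds in the other direction are stated in terms of simple random walk on $\ZZ^d$. Let $g(w)$ be the expected number of visits to $w$, before hitting $0$, of the walk started at $\e_1=(1,0,\dots,0)$. (Time zero is counted.) Set
\begin{equation}\label{eq:DT}
b=\sum_{w}g(w)^2,\qquad \gamma=g(\e_1),\qquad D=\frac{(2d-1)\,b}{(2d)^2},\qquad T=\frac{b}{\gamma^2}-1 .
\end{equation}
These numbers depend only on $d$. They are finite for $d\geq5$, and we estimate them in Lemma~\ref{lem:walk}.

\begin{theorem}\label{thm:lower}
Let $d\geq5$.
\begin{enumerate}
\item One has $p_c(d)\leq \dfrac{D}{1+D}$ and $p_c^{site}(d)\leq\dfrac{T}{1+T}$.
\item If $p\in(0,1)$ and $q=1-p$ satisfy
\begin{equation}\label{eq:criterion}
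(q^{3-2d}-1)\,T+p\,q^{2-2d}\,D<1,
\end{equation}
then $p_{fin}(d)\geq p$.
\end{enumerate}
\end{theorem}

The two theorems have the following consequences.

\begin{corollary}\label{cor:asymptotic}
As $d\to\infty$, one has $2d(1-p_{fin}(d))^{2d}=1+O(d^{-1}\log d)$, and therefore
\[
p_{fin}(d)=\frac{\log(2d)}{2d}-\frac{\log^2(2d)}{8d^2}+O\Big(\frac{\log d}{d^2}\Big).
\]
\end{corollary}

\begin{remark}
It follows that $p_{fin}(d)\sim p_{shield}(d)\sim(\log d)/(2d)$. Moreover, $p_{fin}(d)$ agrees up to $O(d^{-2}\log d)$ with its analogue on the $2d$-regular tree, for which a formula is given in \cite{GHK}.
\end{remark}

\begin{corollary}\label{cor:five}
For every $d\geq5$,
\[
p_c(d)<p_{fin}(d).
\]
If $d\geq6$, then in addition $X$ stochastically dominates a supercritical site percolation on $\ZZ^d$ for all $p$ in a neighborhood of $p_c(d)$.
\end{corollary}

\begin{remark}
By \cite[Theorem~1.2]{GHK}, the threshold $p_{surf}$ for the existence of an infinite surface of dual plaquettes is at least $p_{fin}$. So we also obtain $p_c<p_{surf}$ for $d\geq5$.
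\end{remark}

No simulated value of $p_c$ enters these results. We do not settle \eqref{eq:strict} for $d=3$ or $d=4$, where $b=\infty$ and our criterion gives nothing.

\subsection{Outline of the paper}

In Section~\ref{sec:short} we represent $X$ by variables that are independent from vertex to vertex, and use this to give a quick proof of the domination found in \cite{JL}. Section~\ref{sec:theorems} contains the proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}; the percolation criterion is Lemma~\ref{lem:main}. The corollaries are proved in Section~\ref{sec:corollaries}. The appendix compares our bounds with other numerical values.

\section{Short proof of a site percolation bound for $p_{fin}$}\label{sec:short}

Write $x\sim z$ if $x$ and $z$ are neighbors. For each \emph{ordered} pair $(x,z)$ with $x\sim z$, independently, draw an arrow from $x$ to $z$ with probability $p$. Let $\xi_x$ be the set of endpoints of the arrows leaving $x$, so that the sets $\xi_x$, $x\in\ZZ^d$, are independent. Let $\vec X$ be the set of vertices from which only finitely many vertices can be reached by following arrows. The next lemma is a form of the classical equivalence between directed and undirected percolation; see McDiarmid \cite{McD}.

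\begin{lemma}\label{lem:arrows}
The random sets $X$ and $\vec X$ have the same law.
\end{lemma}

\begin{proof}
Fix a finite set $S$ and declare its vertices reached. As long as there is an untested ordered pair of neighbors $(x,z)$ with $x$ reached and $z$ not reached, test the first such pair in some fixed order, and declare $z$ reached if the test succeeds. In the bond model the test asks whether $\{x,z\}$ is open. In the arrow model it asks whether $z\in\xi_x$. Once $(x,z)$ has been tested, $(z,x)$ can never be. Thus in both models each test succeeds with probability $p$, independently of the earlier ones. The procedure ends if and only if $S\subset X$ (respectively, $S\subset\vec X$). So these two events have the same probability for every finite $S$, and by inclusion-exclusion this identifies the laws.
\end{proof}

The set $\vec X$ contains $\{x:\xi_x=\emptyset\}$, which is a site percolation with parameter $q^{2d}$. Hence $X$ dominates this site percolation, as was proved in another way in \cite{JL}. In particular,
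\begin{equation}\label{eq:site}
(1-p_{fin}(d))^{2d}\leq p_c^{site}(d).
\end{equation}
Together with item 1 of Theorem~\ref{thm:lower}, this will be enough for $d\geq6$. For $d=5$ we will also use vertices that do have outgoing arrows, provided that these arrows point along the path being built.

\section{Proofs of Theorems~\ref{thm:upper} and \ref{thm:lower}}\label{sec:theorems}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Throughout this proof $d$ is large and $p$ is defined by
\[
2dq^{2d}=1-\frac{21\log d}{d},
\]
so that $p\sim(\log d)/(2d)$. By monotonicity and translation invariance, it is enough to show that a.s.\ the origin is not in an infinite component of $X$. We do this by counting chains of adjacent finite clusters. We first need two estimates on $P_n=\PP_p(\#C(0)=n)$.

The first estimate, which we will use for large clusters, is
\begin{equation}\label{eq:large}
P_n\leq 2^{1-\sqrt n}\qquad\text{for all }n\geq1.
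\end{equation}
Its proof is a variant of the slab argument of Chayes-Chayes-Newman \cite{CCN}. Let $\ell=\lfloor d/2\rfloor$, and consider the two families of parallel sheets
\[
\big(\ZZ^\ell\times\{v\}\big)_{v\in\ZZ^{d-\ell}}\qquad\text{and}\qquad\big(\{v\}\times\ZZ^{d-\ell}\big)_{v\in\ZZ^\ell}.
\]
We have $p_c(\ell)=O(1/d)$ by \cite{CD}, and $\theta_\ell(p)\geq(p-p_c(\ell))/(p(1-p_c(\ell)))$ for $p>p_c(\ell)$ by \cite[Theorem~1.1]{DCT}. Hence $\theta_{d-\ell}(p)\geq\theta_\ell(p)\geq1/2$. A vertex is determined by the two sheets that contain it, so a set of $n$ vertices meets at least $\sqrt n$ sheets from one of the families.

Fix a family, and reveal all the edges that do not lie inside one of its sheets. Put $v_1=0$. Given $v_1,\dots,v_j$, reveal the edges inside the sheet of $v_j$. Then let $v_{j+1}$ be the first vertex (in a fixed enumeration) that lies outside the sheets of $v_1,\dots,v_j$ and is joined to $0$ by revealed open edges, if there is such a vertex. If $C(0)$ is finite and meets at least $r$ sheets of the family, then $v_1,\dots,v_r$ are all defined, and each has a finite cluster within its own sheet. When $v_j$ is chosen its sheet is still unrevealed, so this has probability at most $2^{-r}$. Adding the bounds for the two families gives \eqref{eq:large}.

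For the second estimate, note that any $n$ vertices of $\ZZ^d$ span at most $n\log_2n$ edges. Indeed, if $n\geq2$, some hyperplane perpendicular to a coordinate axis separates them into parts of sizes $1\leq n'\leq n''$. At most $n'$ edges join the two parts, and $n'\log_2n'+n''\log_2n''+n'\leq n\log_2n$, so the claim follows by induction. Consequently, the number $e(A,A')$ of edges between two disjoint nonempty finite sets satisfies
\begin{equation}\label{eq:contact}
e(A,A')\leq h(\#A)+h(\#A'),\qquad\text{where }h(n)=2n\log_2(2n).
\end{equation}
The second estimate is
\begin{equation}\label{eq:small}
\lambda:=\sum_{n<d^3}2dn\,P_n\,q^{-2h(n)}\leq1-\frac{\log d}{d}.
\end{equation}
The term $n=1$ equals $2dq^{2d-4}\leq2dq^{2d}+5p$. For $n\geq2$, if $\#C(0)=n$ then there is an open tree with $n$ vertices which contains $0$, and all the edges leaving its vertex set are closed. There are at least $2dn-2n\log_2n$ such edges. There are at most $(8d)^{n-1}$ possible trees, since there are at most $4^{n-1}$ rooted plane trees with $n$ vertices and at most $2d$ directions for each edge. Also, $q^{2d}\leq1/(2d)$, and $q^{-6\log_2(2n)}\leq2$ for $n<d^3$. The $n$-th term of \eqref{eq:small} is therefore at most
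\[
2dn\,(8dp)^{n-1}\big(q^{2d}q^{-6\log_2(2n)}\big)^n\leq 2n\,(8p)^{n-1}.
\]
The sum of these bounds over $n\geq2$ is at most $33p$. Since $38p\leq20(\log d)/d$, we obtain \eqref{eq:small}.

Now call two distinct finite clusters adjacent if an edge of $\ZZ^d$ joins them. This makes the finite clusters into a locally finite graph. If $0$ is in an infinite component of $X$, then $C(0)$ is in an infinite component of this graph. In that case, for every $k$ there is a geodesic $C_1=C(0),C_2,\dots,C_k$. Its clusters are distinct, and $C_i$ is adjacent to $C_j$ if and only if $|i-j|=1$. We assign one of three types to each $i\in\{1,\dots,k\}$:
\begin{itemize}
\item $i$ is \emph{large} if $\#C_i\geq d^3$;
\item $i$ is \emph{hidden} if it is not large, but $i-1$ or $i+1$ is;
\item $i$ is \emph{small} otherwise.
\end{itemize}
Put $x_1=0$. For $1\leq i\leq k$ choose a vertex $x_{i+1}$ with a neighbor in $C_i$, taking $x_{i+1}\in C_{i+1}$ if $i<k$. The \emph{record} of the geodesic consists of the types, the vertices $x_i$, the sets $A_i=C_i$ for small $i$, and the sizes $n_i=\#C_i$ for large $i$.

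We bound the probability that a given record occurs. Let $w(A)$ be the probability that the finite set $A$ is a cluster. If $B_1,\dots,B_r$ are disjoint finite sets, the probability that all of them are clusters equals
\begin{equation}\label{eq:product}
\prod_i w(B_i)\prod_{i<j}q^{-e(B_i,B_j)},
\end{equation}
because the only requirement that two of these events share is that the edges between the two sets be closed. Apply \eqref{eq:product} to the sets $A_i$ with $i$ small, together with the possible values of $C(x_i)$ for $i$ large and even. Among these sets, adjacent pairs can only come from consecutive small indices. Using \eqref{eq:contact} and summing over the values of the large clusters, we get the bound
\[
\prod_{i\text{ small}}w(A_i)\,q^{-2h(\#A_i)}\prod_{i\text{ large and even}}P_{n_i}.
\]
The same holds with ``odd'' in place of ``even.'' By taking the geometric mean, we find that the record occurs with probability at most
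\begin{equation}\label{eq:record}
\prod_{i\text{ small}}w(A_i)\,q^{-2h(\#A_i)}\prod_{i\text{ large}}P_{n_i}^{1/2}.
\end{equation}

Fix the types, and sum \eqref{eq:record} over the rest of the record, from $i=k$ down to $i=1$. Given $A_i$, there are at most $2d\,\#A_i$ choices of $x_{i+1}$. Given only $x_i$ and that $\#C_i\leq n$, there are at most $(3n)^d$. So a small, hidden or large index contributes, respectively, a factor of at most
\[
\lambda,\qquad L=(3d^3)^d,\qquad\text{or}\qquad \mu=\sum_{n\geq d^3}(3n)^dP_n^{1/2}.
\]
There are at most twice as many hidden indices as large ones. The product therefore does not decrease if we divide each hidden factor by $dL$ and multiply each large factor by $(dL)^2$. After doing so, we sum over the types and obtain, for every $k$,
\begin{equation}\label{eq:chain}
\PP_p(0\text{ is in an infinite component of }X)\leq\big(\lambda+d^{-1}+d^2L^2\mu\big)^k.
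\end{equation}
By \eqref{eq:large},
\[
d^3L^2\mu\leq\sum_{n\geq d^3}n\,(3n)^{3n^{1/3}}\,2^{(1-\sqrt n)/2},
\]
and this tends to $0$ as $d\to\infty$ because it is the tail of a convergent series. By \eqref{eq:small}, the base in \eqref{eq:chain} is thus at most $1-(\log d-2)/d<1$. Letting $k\to\infty$ finishes the proof.
\end{proof}

We turn to Theorem~\ref{thm:lower}. All three of its bounds come from the following criterion.

\begin{lemma}\label{lem:main}
Let $d\geq5$ and let $(\xi_y)_{y\in\ZZ^d}$ be independent random variables. For each vertex $y$ and each ordered pair $x,z$ of distinct neighbors of $y$, let $W(x,y,z)\geq0$ be a bounded function of $\xi_y$. Suppose there are $\alpha,\beta\geq0$ such that, for all $x\sim y$ and all neighbors $z,z'\neq x$ of $y$,
\begin{equation}\label{eq:moments}
\EE W(x,y,z)=1,\qquad \operatorname{Cov}\big(W(x,y,z),W(x,y,z')\big)=\alpha+\beta\one_{\{z=z'\}}.
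\end{equation}
If $\alpha T+\beta D<1$, then with positive probability there is an infinite self-avoiding nearest-neighbor path $y_0=0,\ y_1=\e_1,\ y_2,\dots$ such that $W(y_{k-1},y_k,y_{k+1})>0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Let $(S_j)$ be simple random walk, started at $x$ under $\mathbf P_x$. For $U\subset\ZZ^d$, set
\[
G_U(x,w)=\sum_{j\geq0}\mathbf P_x(S_0,\dots,S_j\in U,\ S_j=w),\qquad u_U(x)=\mathbf P_x(S_j\in U\text{ for all }j\geq0).
\]
Both are nondecreasing in $U$, and $g=G_{\ZZ^d\setminus\{0\}}(\e_1,\cdot)$.

We start by describing the effect of removing one vertex from $U$. Let $y\in U$, $U'=U\setminus\{y\}$ and $\cN=\{z\in U':z\sim y\}$. We split the walk at its last visit to $y$, using transience for the second identity below. This gives, for $x\in U$ and $w\in U'$,
\begin{align}
G_U(x,w)&=G_{U'}(x,w)+G_U(x,y)\,H(w),\qquad H(w):=\frac1{2d}\sum_{z\in\cN}G_{U'}(z,w),\label{eq:lastG}\\
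u_U(x)&=u_{U'}(x)+G_U(x,y)\,\frac1{2d}\sum_{z\in\cN}u_{U'}(z).\label{eq:lastu}
\end{align}
We claim that if $y$ has a neighbor $y^-\notin U$, then
\begin{equation}\label{eq:norms}
\sum_{w\in U'}H(w)^2\leq T\qquad\text{and}\qquad\frac1{(2d)^2}\sum_{z\in\cN}\sum_{w\in U'}G_{U'}(z,w)^2\leq D.
\end{equation}
By its definition, $H$ is nondecreasing in $U$, so for the first bound we may take $U=\ZZ^d\setminus\{y^-\}$. Putting $x=y$ in \eqref{eq:lastG} shows that $H(w)=G_U(y,w)/G_U(y,y)$. By the symmetries of the lattice, the sum is then $(b-\gamma^2)/\gamma^2=T$. For the second bound, note that $\#\cN\leq2d-1$. Also, $U'\subset\ZZ^d\setminus\{y\}$ and $z\sim y$, so each inner sum is at most $b$.

Next we define an exploration. Its state at time $n$ consists of a set $U_n$ of unexamined vertices and a finitely supported function $\nu_n:U_n\to[0,\infty)$. Each $y$ with $\nu_n(y)>0$ has a \emph{parent} $y^-$, which is a neighbor of $y$ outside $U_n$. We associate to the state the quantities
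\[
\varphi_n(w)=\sum_{x\in U_n}\nu_n(x)G_{U_n}(x,w),\qquad Q_n=\sum_{w\in U_n}\varphi_n(w)^2,\qquad M_n=\sum_{x\in U_n}\nu_n(x)u_{U_n}(x).
\]
Initially $U_0=\ZZ^d\setminus\{0\}$, $\nu_0=\one_{\{\e_1\}}$, and the parent of $\e_1$ is $0$. Thus $Q_0=b$, and $M_0>0$ by transience.

If $\nu_n\equiv0$, the exploration has stopped; we leave the state unchanged and put $m_n=0$. Otherwise, let $y$ be the first vertex, in a fixed enumeration, with $\nu_n(y)>0$. Put $m_n=\varphi_n(y)$ and $U_{n+1}=U_n\setminus\{y\}$, and let $\cN$ be the set of neighbors of $y$ in $U_{n+1}$. Reveal $\xi_y$, write $W_z=W(y^-,y,z)$ for $z\in\cN$, and define
\[
\nu_{n+1}(z)=\begin{cases}\nu_n(z)+\dfrac{m_n}{2d}\,W_z&\text{if }z\in\cN,\\[1ex] \nu_n(z)&\text{if }z\in U_{n+1}\setminus\cN.\end{cases}
\]
Every $z$ with $\nu_n(z)=0<\nu_{n+1}(z)$ receives $y$ as its parent.

Let $\cF_n$ be the $\sigma$-field generated by the first $n$ steps. Since $y$ is $\cF_n$-measurable and has not been examined before, $\xi_y$ has its original law given $\cF_n$. For each fixed $n$, the variables $m_n$, $Q_n$ and $M_n$ are bounded.

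Multiply \eqref{eq:lastG} and \eqref{eq:lastu}, with $U=U_n$, by $\nu_n(x)$ and sum over $x$. Comparing the results with the definition of $\nu_{n+1}$, we find that
\begin{align}
\varphi_{n+1}(w)-\varphi_n(w)&=\frac{m_n}{2d}\sum_{z\in\cN}(W_z-1)\,G_{U_{n+1}}(z,w)\qquad\text{for }w\in U_{n+1},\label{eq:dphi}\\
M_{n+1}-M_n&=\frac{m_n}{2d}\sum_{z\in\cN}(W_z-1)\,u_{U_{n+1}}(z).\label{eq:dM}
\end{align}
By \eqref{eq:moments}, both right sides have conditional mean zero given $\cF_n$. In particular $(M_n)$ is a nonnegative martingale. Since $0\leq u_U\leq1$,
\begin{equation}\label{eq:varM}
\EE\big[(M_{n+1}-M_n)^2\mid\cF_n\big]\leq(\alpha+\beta)\,m_n^2.
\end{equation}

In passing from $Q_n$ to $Q_{n+1}$ we lose the term $\varphi_n(y)^2=m_n^2$. Every other term increases, in conditional mean, by the conditional variance of \eqref{eq:dphi}. So by \eqref{eq:moments} and \eqref{eq:norms},
\begin{align*}
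\EE[Q_{n+1}\mid\cF_n]&=Q_n-m_n^2+m_n^2\sum_{w\in U_{n+1}}\Big(\alpha H(w)^2+\frac{\beta}{(2d)^2}\sum_{z\in\cN}G_{U_{n+1}}(z,w)^2\Big)\\
&\leq Q_n-(1-\alpha T-\beta D)\,m_n^2 .
\end{align*}
This inequality and \eqref{eq:varM} hold trivially once the exploration has stopped. We take expectations, sum over $n$, and use $Q_n\geq0$ to get $\sum_n\EE m_n^2\leq b/(1-\alpha T-\beta D)$. Then \eqref{eq:varM} gives
\[
\sup_n\EE M_n^2\leq M_0^2+\frac{(\alpha+\beta)\,b}{1-\alpha T-\beta D}=:K<\infty.
\]
By the Cauchy-Schwarz inequality, $\PP(\nu_n\not\equiv0)\geq\PP(M_n>0)\geq M_0^2/K$ for all $n$. The events $\{\nu_n\not\equiv0\}$ decrease in $n$, so with positive probability the exploration never stops.

On that event, the parent relation defines an infinite, locally finite tree rooted at $0$, in which $\e_1$ is the only child of $0$. This tree contains an infinite ray $y_0=0,\ y_1=\e_1,\ y_2,\dots$. For $k\geq1$, the vertex $y_{k+1}$ received positive mass when $y_k$ was examined, and this means that $W(y_{k-1},y_k,y_{k+1})>0$.
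\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For site percolation with parameter $p$, apply Lemma~\ref{lem:main} with $W(x,y,z)=p^{-1}\one_{\{y\text{ is open}\}}$. Here $\alpha=q/p$ and $\beta=0$. So an infinite open path exists with positive probability if $qT<p$, that is, if $p>T/(1+T)$.

For the other two bounds, let $(\xi_y)$ be the random sets of Section~\ref{sec:short}. First take $W(x,y,z)=p^{-1}\one_{\{z\in\xi_y\}}$, for which $\alpha=0$ and $\beta=q/p$. If $p>D/(1+D)$, the lemma shows that with positive probability an infinite self-avoiding path of arrows starts at $\e_1$, so that $\e_1\notin\vec X$. By Lemma~\ref{lem:arrows}, $\theta_d(p)>0$. This proves item 1.

For item 2, take
\[
W(x,y,z)=q^{2-2d}\,\one_{\{\xi_y\subset\{x,z\}\}}.
\]
This variable has mean $1$ and second moment $q^{2-2d}$. If $z\neq z'$, then $W(x,y,z)W(x,y,z')$ is nonzero exactly when $\xi_y\subset\{x\}$, so its mean is $q^{4-4d}q^{2d-1}=q^{3-2d}$. Thus \eqref{eq:moments} holds with
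\[
\alpha=q^{3-2d}-1,\qquad\beta=q^{2-2d}-q^{3-2d}=p\,q^{2-2d},
\]
and the hypothesis $\alpha T+\beta D<1$ is \eqref{eq:criterion}. The event in the conclusion of Lemma~\ref{lem:main} does not depend on $\xi_0$. Hence, with positive probability, there is an infinite self-avoiding path $(y_k)_{k\geq0}$ such that
\begin{equation}\label{eq:goodpath}
\xi_{y_0}=\emptyset\qquad\text{and}\qquad\xi_{y_k}\subset\{y_{k-1},y_{k+1}\}\text{ for all }k\geq1.
\end{equation}

No arrow leaves such a path, but we must check that the arrows do not lead to infinity along it. Fix neighbors $z_0,z_1$. The expected number of self-avoiding paths $z_0,z_1,\dots,z_{n+1}$ with
\[
z_{k+1}\in\xi_{z_k}\subset\{z_{k-1},z_{k+1}\}\qquad\text{for }k=1,\dots,n
\]
is at most $\big((2d-1)pq^{2d-2}\big)^n$. The base is the probability that a binomial$(2d-1,p)$ variable equals $1$, so it is less than $1$. Therefore a.s.\ there is no infinite path of this kind, for any $z_0,z_1$.

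It follows that a.s.\ every path satisfying \eqref{eq:goodpath} has $y_{k+1}\notin\xi_{y_k}$ for infinitely many $k$. For each such $k$ no arrow leaves the finite set $\{y_0,\dots,y_k\}$, so this set is contained in $\vec X$. Thus the whole path lies in $\vec X$. By Lemma~\ref{lem:arrows}, $X$ has an infinite component with positive probability.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:asymptotic} and \ref{cor:five}}\label{sec:corollaries}

Both proofs need estimates on the constants in \eqref{eq:DT}. Write $G(w)=G_{\ZZ^d}(0,w)$ and $r_n=\mathbf P_0(S_{2n}=0)$, and put
\[
G_0=G(0)=\sum_{n\geq0}r_n,\qquad B=\sum_wG(w)^2=\sum_{n\geq0}(2n+1)\,r_n .
\]
Counting closed walks gives $r_1=1/(2d)$ and $r_2=3(2d-1)/(2d)^3$. For $d=5$ there are $100+3600+7200$ closed walks of six steps (using one, two or three coordinates), so $r_3=0.0109$.

\begin{lemma}\label{lem:walk}
For $d\geq5$ the following hold.
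\begin{enumerate}
\item $\gamma=2-1/G_0$ and $b=B/G_0^2+2(G_0-1)\leq B$.
\item $B\leq2.01$ if $d=5$, and $B\leq1.106+3r_1+11.88\,r_2$ if $d\geq6$.
\item $b=1+\frac3{2d}+O(d^{-2})$ and $\gamma=1+\frac1{2d}+O(d^{-2})$ as $d\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove item 2 first, since it shows that $B$ is finite. Let $t_1,t_2,\dots$ be independent and uniform on $[-\pi,\pi]$, and let $Y_d=d^{-1}\sum_{i\leq d}\cos t_i$. By Fourier inversion $r_n=\EE Y_d^{2n}$, so
\[
B=\EE f(Y_d),\qquad\text{where }f(x)=\sum_{n\geq0}(2n+1)x^{2n}=\frac1{2(1-x)^2}+\frac1{2(1+x)^2}.
\]
By leaving out one of the $t_i$ at a time, we can write $Y_{d+1}$ as an average of $d+1$ variables distributed as $Y_d$. Jensen's inequality then shows that
\begin{equation}\label{eq:convex}
\EE\psi(Y_d)\text{ is nonincreasing in }d\text{ for every convex }\psi:(-1,1)\to[0,\infty).
\end{equation}
(Monotonicity in $d$ of such integrals is also used in \cite{HS92}.)

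We bound $f$ by a polynomial plus a term supported near $\pm1$. Let $\ell\in\{5,6\}$ and
\[
x_0=1-\frac2\ell,\qquad c=\sum_{n\geq2}(2n+1)x_0^{2n-4}=\frac{5-3x_0^2}{(1-x_0^2)^2},\qquad R(x)=1+3x^2+cx^4 .
\]
Then $f\leq R$ on $[-x_0,x_0]$, with equality at $x_0$. For $\ell=5$ we have $c=9.570\ldots$ and we set $\kappa=23$. For $\ell=6$ we have $c=11.88$ and we set $\kappa=36$. In both cases
\[
\kappa\leq2R'(x_0)\qquad\text{and}\qquad\kappa\leq2(1-x_0)^{-3};
\]
the right sides are $23.7\ldots$ and $31.25$ for $\ell=5$, and $36.16$ and $54$ for $\ell=6$. Define
\[
\psi(x)=\big[(1-x)^{-2}-(1-x_0)^{-2}-\kappa(x-x_0)\big]\one_{\{x\geq x_0\}}.
\]
The second inequality for $\kappa$ shows that $\psi$ is convex and nonnegative. For $x\geq x_0$ we have $f(x)-f(x_0)\leq\frac12[(1-x)^{-2}-(1-x_0)^{-2}]$, while $R(x)-R(x_0)\geq\frac\kappa2(x-x_0)$ by the first inequality and the convexity of $R$. Hence $f(x)\leq R(x)+\frac12(\psi(x)+\psi(-x))$ on $(-1,1)$. By the symmetry of $Y_d$ and \eqref{eq:convex},
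\begin{equation}\label{eq:Bbound}
B\leq1+3r_1+c\,r_2+\EE\psi(Y_\ell)\qquad\text{for all }d\geq\ell,
\end{equation}
where $B$, $r_1$ and $r_2$ refer to dimension $d$.

To estimate the last term, put $s_i=\sin(t_i/2)$ and $\rho=(\sum_{i\leq\ell}s_i^2)^{1/2}$. Then $Y_\ell=1-2\rho^2/\ell$, so $\psi(Y_\ell)$ vanishes unless $\rho<1$. On that region the density of $(s_1,\dots,s_\ell)$ is
\[
\pi^{-\ell}\prod_{i\leq\ell}(1-s_i^2)^{-1/2}\leq\pi^{-\ell}(1-\rho^2)^{-1/2}.
\]
The unit spheres in $\mathbb R^5$ and $\mathbb R^6$ have areas $\sigma_5=8\pi^2/3$ and $\sigma_6=\pi^3$. In polar coordinates,
\[
\EE\psi(Y_\ell)\leq\frac{\sigma_\ell}{\pi^\ell}\int_0^1\Big[\frac{\ell^2}4(\rho^{-4}-1)-\frac{2\kappa}\ell(1-\rho^2)\Big]\frac{\rho^{\ell-1}\,d\rho}{\sqrt{1-\rho^2}}.
\]
The right side is a combination of Wallis integrals. For $\ell=5$ and $\ell=6$ it equals, respectively,
\[
\frac8{3\pi^3}\Big(\frac{25}4\cdot\frac{5\pi}{16}-\frac{46}5\cdot\frac\pi{32}\Big)=\frac{533}{120\pi^2}<0.451,\qquad
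\frac1{\pi^3}\Big(9\cdot\frac7{15}-12\cdot\frac8{105}\Big)=\frac{23}{7\pi^3}<0.106.
\]
For $d=\ell=5$, \eqref{eq:Bbound} now gives $B\leq1.3+9.571\cdot0.027+0.451<2.01$. For $d\geq\ell=6$ it gives the other bound of item 2.

For item 1, we use the identity $\frac1{2d}\sum_{z\sim0}G(w-z)=G(w)-\one_{\{w=0\}}$. By symmetry, it implies that $G(\e_1)=G_0-1$ and $\sum_wG(w-\e_1)G(w)=B-G_0$. The walk from $\e_1$ hits $0$ with probability $a=G(\e_1)/G_0=1-1/G_0$, and $g(w)=G(w-\e_1)-aG(w)$ by the strong Markov property. Therefore $\gamma=G_0-a(G_0-1)=2-1/G_0$ and
\[
b=(1+a^2)B-2a(B-G_0)=(1-a)^2B+2aG_0=\frac B{G_0^2}+2(G_0-1).
\]
The bound $b\leq B$ holds because $0\leq g(w)\leq G(w-\e_1)$.

For item 3, the Cauchy-Schwarz inequality gives
\[
\sum_{n\geq2}(2n+1)\,r_n=\EE\Big[Y_d^4\,\frac{5-3Y_d^2}{(1-Y_d^2)^2}\Big]\leq5\,\big(\EE Y_d^8\big)^{1/2}\big(\EE(1-Y_d^2)^{-4}\big)^{1/2}.
\]
Since $Y_d$ is an average of $d$ independent, centered, bounded variables, $\EE Y_d^8=O(d^{-4})$. The last expectation is finite for $d=9$, because $1-Y_d^2$ vanishes at only two points of the torus and does so quadratically. By \eqref{eq:convex} it is bounded over $d\geq9$. So $B=1+\frac3{2d}+O(d^{-2})$ and $G_0=1+\frac1{2d}+O(d^{-2})$, and item 3 follows from item 1.
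\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
By item 3 of Lemma~\ref{lem:walk}, $T=\frac1{2d}+O(d^{-2})$. Combining Theorem~\ref{thm:upper}, inequality \eqref{eq:site} and item 1 of Theorem~\ref{thm:lower}, we obtain for large $d$
\[
1-\frac{21\log d}d\leq2d\,(1-p_{fin}(d))^{2d}\leq2d\,p_c^{site}(d)\leq2d\,T=1+O(d^{-1}).
\]
This is the first assertion. Taking logarithms gives $-\log(1-p_{fin}(d))=\frac{\log(2d)}{2d}+O(d^{-2}\log d)$, and the second assertion follows by expanding the exponential.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
Let $p_0=D/(1+D)$, so that $p_c\leq p_0$ by Theorem~\ref{thm:lower}. At $p=p_0$ we have $q=1/(1+D)$, and the left side of \eqref{eq:criterion} equals
\[
F_1=\big((1+D)^{2d-3}-1\big)\,T+(1+D)^{2d-3}D^2 .
\]
If $F_1<1$, then by continuity \eqref{eq:criterion} holds for some $p>p_0$, and so $p_c\leq p_0<p_{fin}$. Similarly, set
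\[
F_2=\big((1+D)^{2d}-1\big)\,T.
\]
If $F_2<1$, then $(1-p_c)^{2d}\geq(1+D)^{-2d}>T/(1+T)\geq p_c^{site}$. In that case the site percolation of Section~\ref{sec:short} is supercritical for all $p$ near $p_c$. It therefore remains to show that $F_1<1$ for $d\geq5$ and that $F_2<1$ for $d\geq6$. Both expressions are increasing in $D$ and $T$, so we need only upper bounds on $b$ and lower bounds on $\gamma$.

Suppose that $d\geq10$. The bound in item 2 of Lemma~\ref{lem:walk} decreases with $d$, and its value at $d=10$ gives $b\leq B\leq1.341$. As $\gamma\geq1$, we have $T\leq0.341$. Also $D\leq1.341/(2d)\leq0.068$, and $(1+D)^{2d}\leq e^{1.341}<3.83$. Hence
\[
\max(F_1,F_2)\leq2.83\cdot0.341+3.83\cdot0.068^2<0.99.
\]

For $6\leq d\leq9$, we use $b\leq1.106+3r_1+11.88\,r_2$ and $\gamma\geq2-1/(1+r_1+r_2)$. The resulting bounds are listed in Table~\ref{table:check}, and they show that $F_1,F_2<1$.

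Finally, let $d=5$. Then $G_0\geq1+r_1+r_2+r_3=1.1379$. In the other direction, $2.01\geq B\geq1+3r_1+5(G_0-1-r_1)$, so $G_0\leq1.242$. The function $x\mapsto2.01/x^2+2(x-1)$ is decreasing on $[1,1.242]$, because $1.242^3<2.01$. Item 1 of Lemma~\ref{lem:walk} therefore gives
\[
b\leq\frac{2.01}{1.1379^2}+0.2758<1.83\qquad\text{and}\qquad\gamma\geq2-\frac1{1.1379}>1.12 .
\]
Thus $D\leq0.165$, $T\leq0.459$ and $(1+D)^7\leq2.92$, and we conclude that
\[
F_1\leq1.92\cdot0.459+2.92\cdot0.165^2<0.97.\qedhere
\]
\end{proof}

\begin{table}[ht]
\caption{The bounds used in the proof of Corollary~\ref{cor:five}. Each entry is rounded in the safe direction, and the last four columns are computed from the rounded entries to their left.\medskip}\label{table:check}
\centering
\begin{tabular}{c|cccccc}
\hline\hline
$d$ & $b\leq$ & $\gamma\geq$ & $D\leq$ & $T\leq$ & $F_1\leq$ & $F_2\leq$\\
\hline
5 & 1.830 & 1.120 & 0.165 & 0.459 & 0.97 & --\\
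6 & 1.583 & 1.092 & 0.121 & 0.328 & 0.64 & 0.97\\
7 & 1.490 & 1.078 & 0.099 & 0.283 & 0.55 & 0.78\\
8 & 1.425 & 1.068 & 0.084 & 0.250 & 0.49 & 0.66\\
9 & 1.377 & 1.060 & 0.073 & 0.226 & 0.45 & 0.58\\
\hline
\end{tabular}
\end{table}

\appendix
\section{Numerical results}

Table~\ref{table:compare} lists the explicit bounds on $p_c$ and $p_{fin}$ that follow from Theorem~\ref{thm:lower} and Table~\ref{table:check}. For comparison it also shows simulated values of $p_c$, and the lower bounds on $p_{shield}$ computed in \cite{BDNS}. For $d=8$ and $d=9$ the latter exceed our upper bounds on $p_c$. In these two dimensions, the inequality $p_c<p_{shield}$ of \cite{BDNS} therefore no longer depends on simulations.

In high dimensions, item 3 of Lemma~\ref{lem:walk} gives
\[
p_c(d)\leq\frac D{1+D}=\frac1{2d}+\frac1{(2d)^2}+O(d^{-3}).
\]
So our bound reproduces the first two terms of the expansion of $p_c$ that Hara-Slade \cite{HS95} obtained with the lace expansion.

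\begin{table}[ht]
\caption{Bounds in dimensions 5--9. The second and fifth columns are taken from \cite[Table~2]{BDNS}. They are not used in the proofs of our theorems or corollaries.\medskip}\label{table:compare}
\centering
\begin{tabular}{c|cccc}
\hline\hline
$d$ & $p_c$ (simulated) & $p_c\leq$ & $p_{fin}\geq$ & $p_{shield}\geq$\\
\hline
5 & 0.1182 & 0.142 & 0.144 & 0.020\\
6 & 0.0942 & 0.108 & 0.135 & 0.053\\
7 & 0.0787 & 0.091 & 0.120 & 0.081\\
8 & 0.0677 & 0.078 & 0.110 & 0.098\\
9 & 0.0595 & 0.069 & 0.104 & 0.103\\
\hline
\end{tabular}
\end{table}

\end{document}
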